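\documentclass[leqno]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{theo}{Theorem~\ref{thm:path}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The log term is not a contact invariant]{Approximately Einstein ACH metrics, volume renormalization, and the failure of contact invariance}
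\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seshadri asserted that the log term coefficient $L$ in the volume expansion of an approximately Einstein ACH (asymptotically complex hyperbolic) metric depends only on the contact structure at infinity. We give an elementary proof that this is false in every dimension $2n+1\geq5$, as work of Matsumoto already indicates.

We show further that the assertion is not rescued by admitting only metrics without logarithmic terms. On an explicit compact contact $7$-manifold there are two such metrics for which $L$ has opposite signs.

We also give a short proof of what remains true: $L$ is constant along smooth families of such metrics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,H)$ be a compact contact manifold of dimension $2n+1$, with a partially integrable almost CR structure $J$. Seshadri~\cite{seshadri} studied approximately Einstein ACH metrics on $X:=M\times(-1,0)$ with $J$ at infinity. His main theorem states that the coefficient $L$ of the log term in their volume expansion is an invariant of $H$. The present paper began as an attempt to simplify the proof. That cannot be done, because \emph{the theorem is false}. We disprove it, and then prove the part that survives.

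The statement can be read in two ways. The definitions in~\cite{seshadri} ask only for continuity at the boundary, whereas the proofs use Taylor series. We call an ACH metric \emph{regular} if, suitably rescaled, it is smooth up to the boundary (Definition~\ref{df:ach}). Our main result deals with both readings.

\begin{mt}
\textnormal{(i)} There is a compact contact $7$-manifold $(M,H)$ with two regular approximately Einstein ACH metrics $g_-$ and $g_+$ such that
$$L(g_-)>0>L(g_+).$$
\textnormal{(ii)} For every $n\geq2$ there is a compact contact manifold of dimension $2n+1$ on which $L$ takes infinitely many values, if approximately Einstein ACH metrics that are not regular are admitted.
\end{mt}

The manifolds are circle bundles over locally homogeneous symplectic manifolds (\S\ref{sec:ach}). On them the Einstein equation is a system of ordinary differential equations, which we solve by power series (\S\ref{sec:einstein}). There is one free parameter $\alpha>0$, and one obstruction to regularity, namely $\partial L/\partial\alpha$. In dimension seven
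$$
L=\frac{\alpha^2}{1440}\,(973\alpha^2-738\alpha\sigma+9\sigma^2),\qquad \sigma=\frac{2\pi}{5},
$$
and $g_\pm$ correspond to the two positive critical points of this quartic (\S\ref{sec:vol}).

The deformation argument of~\cite{seshadri} does lead to a true statement, and we prove it in a few lines.

\begin{theo}
On a fixed compact contact manifold, $L$ is constant along every smooth one-parameter family of regular approximately Einstein ACH metrics.
\end{theo}

The closest earlier work is Matsumoto's. In~\cite{mat1} he pointed out errors in the Ricci tensor computed in~\cite{seshadri}, and found a tensor $\OO_{\alpha\beta}$ that obstructs regular solutions. In~\cite{mat2} he identified $L$ with a multiple of the total CR $Q$-curvature, showed that its gradient is a multiple of $\OO_{\alpha\beta}$, and concluded that it is nonconstant when $n\geq2$. Thus part (ii) is in substance due to him, and Theorem~\ref{thm:path} is a form of his variational formula. Our proof of (ii) needs neither his general asymptotic theory nor his computation of the Heisenberg symbol of the linearized obstruction.

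Those results leave open a way of saving the theorem. The structures $J$ that admit a regular metric are critical points of $L$, and one might hope that all critical values agree. There is some evidence for this: $L=0$ when $n=1$ (\cite{herzlich},~\cite{seshadri04}), so that the theorem holds in dimension three, and $L=0$ whenever $J$ is integrable (Marugame~\cite{marugame}). Part (i), which to our knowledge is new, rules this out.

Several of our tools are borrowed. The form of the metric and the radial coordinate are adapted from the circle bundle constructions of B\'erard-Bergery, Page--Pope~\cite{pp} and Wang--Wang~\cite{ww}. Four-dimensional symplectic solvmanifolds like ours appear in Fern\'andez--Gray~\cite{fg}. A Ricci term along a single direction also drives the anisotropic solutions of Mateos--Trancanelli~\cite{mt}. Varying $L$ by means of the scalar curvature is the method of Graham--Hirachi~\cite{gh}, used again in~\cite{seshadri} and~\cite{mat2}, and Stokes' theorem is used to exclude log terms in~\cite{marugame}. Our proofs rely on none of the results of these papers.

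\textit{Notations and conventions.} We set $N:=n+2$ and $\Ein:=\Ric+2Ng$. The Riemannian volume form is $dv$; the normalization in~\cite{seshadri} differs by a nonzero constant depending only on $n$. A prime denotes $d/dr$, a dot denotes $d/ds$, and $[f]$ is the coefficient of $r^{-1}$ in the expansion of $f$ at $r=\infty$. Metrics need only be specified near $M$. Statements in~\cite{seshadri} are numbered as in the arXiv version.

\section{Contact manifolds and ACH metrics}
\label{sec:ach}

\subsection{ACH metrics}

Fix a contact form $\theta$ for $H$, with Reeb field $T$. A complex structure $J$ on $H$ is a \emph{partially integrable almost CR structure} if $h:=d\theta(\cdot,J\cdot)$ is a positive definite symmetric form. Extend these objects trivially to $\Xb:=M\times(-1,0]$, and let $\rho$ be the second coordinate. A quantity is $O(\rho^k)$ if its quotient by $\rho^k$ extends continuously to $M=\{\rho=0\}$.

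Parts (a) and (b) below are the definitions of~\cite[\S\S2, 4]{seshadri}.

\begin{df}
\label{df:ach}
(a) A metric $g$ on $X$ is \emph{ACH}, with $J$ at infinity, if the following hold. The tensors $-\rho g|_H$ and $\rho^2g$ extend continuously to $M$, where the first is conformal to $h$ and the second restricts to a multiple of $\theta^2$. The norm $|d\rho/2\rho|_g$ tends to $1$. Finally, $g(T,W)=O(1)$ for $W\in H$, $g^{-1}=O(\rho)$, and $g^{-1}(d\rho,\cdot)=O(\rho^2)$.

(b) It is \emph{approximately Einstein} if $\Ein=O(\rho^n)$, and $\Ein(W,Z)=O(\rho^{n+1})$ for $W\in H$ and $Z\in TM$.

(c) It is \emph{regular} if $\rho^2g$ and $\rho g(W,\cdot)$, $W\in H$, are smooth up to $M$, and the matrix of $g$ in the frame $\{\rho\partial_\rho,\rho T,|\rho|^{1/2}W_A\}$ has a positive definite limit on $M$. Here $\{W_A\}$ is a local frame of $H$. A family $g_s$ of regular metrics is \emph{smooth} if $\rho^2g_s$ is smooth up to $M$ jointly with $s$.
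\end{df}

The \emph{special defining function} $\phi<0$ is determined by $|d\phi/2\phi|_g=1$ and the boundary condition $\phi^2g|_{TM}=4\theta^2$. For regular $g$ it is smooth up to $M$, since $\log(\phi/\rho)$ solves a noncharacteristic first-order equation with smooth coefficients. The number $L(g)$ is the coefficient of $\log(-\epsilon)$ in the expansion of $\Vol\{\epsilon_0<\phi<\epsilon\}$ as $\epsilon\to0$.

\subsection{The examples}

The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ has eigenvalues $e^{\pm\ell}$ with $\ell>0$. Hence $(x,y)\mapsto(e^{-\ell}x,e^{\ell}y)$ preserves a lattice $\Lambda\subset\R^2$ of covolume one. Form the mapping torus
$$
Y:=(\R\times\R^2/\Lambda)\big/\,(z,x,y)\sim(z+1,e^{-\ell}x,e^{\ell}y),
$$
and let $w$ be the coordinate on $S^1=\R/\Z$. On $Y\times S^1$ we have the tensors
$$
\omega_1:=dz\wedge dw,\qquad \omega_2:=dx\wedge dy,\qquad h_2:=e^{2\ell z}dx^2+e^{-2\ell z}dy^2.
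$$
If $n=2$, put $B:=Y\times S^1$. If $n\geq3$, let $B$ be the product of $Y\times S^1$ with $n-2$ surfaces of area one, having metrics $h_j$ and area forms $\omega_j$ for $3\leq j\leq n$. The first is a surface of genus two and constant curvature $-4\pi$, and the others are flat tori.

The form $\omega:=\omega_1+\dots+\omega_n$ is symplectic. Its periods are integers; for $\omega_2$ this is because the fibre generates $H_2(Y;\Z)$. So there is a principal $\R/\Z$-bundle $M\to B$ with a connection form $\theta$ satisfying $d\theta=\omega$. This is the construction of Boothby--Wang~\cite{bw}. The distribution $H:=\ker\theta$ is a contact structure, and $\theta\wedge\omega^n/n!$ has total volume one.

For $s\in\R$, the metric $e^sdz^2+e^{-s}dw^2+\sum_{j\geq2}h_j$ is compatible with $\omega$. It therefore defines a partially integrable almost CR structure $J_s$ on $H$. \emph{Neither $H$ nor $\theta$ depends on $s$.}

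Put $r:=-1/\rho$ and consider the metrics
\begin{equation}
\label{eq:g}
g=\frac{dr^2}{4\Phi}+4\Phi\,\theta^2+F_1\big(e^{s+u}dz^2+e^{-s-u}dw^2\big)+\sum_{j\geq2}F_jh_j,
\end{equation}
where $\Phi$, $F_j$ and $u$ are functions of $r$, and $\Phi/r^2-1$, $F_j/r-1$ and $u$ are $O(r^{-1})$. By inspection, $g$ is ACH with $J_s$ at infinity. It is regular if these three quantities are smooth functions of $1/r$. It is approximately Einstein if $\Ein$ is diagonal with respect to the splitting in (\ref{eq:g}) and has eigenvalues $O(r^{-n-2})$. With $P:=F_1\cdots F_n$, we have
\begin{equation}
\label{eq:dv}
dv=P\,dr\wedge\theta\wedge\frac{\omega^n}{n!},\qquad
\phi=\rho\exp\int_r^\infty\Big(\frac1{\sqrt{\Phi(\tau)}}-\frac1\tau\Big)d\tau .
\end{equation}

\section{Einstein equation and Bianchi identity}
\label{sec:einstein}

Set $Q:=\Phi P$, and introduce the constants
$$
c_1=c:=\frac{\ell^2e^{-s}}{2N},\qquad c_3=\sigma:=\frac{2\pi}{N}\ \ (\text{if } n\geq3),\qquad c_j:=0\ \ (j\neq1,3).
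$$
As $s$ runs over $\R$, the parameter $c$ runs over $(0,\infty)$. Let $\gamma_1:=ce^{-u}$, and $\gamma_j:=c_j$ for $j\geq2$.

\begin{prop}
\label{prop:ein}
The tensor $\Ein$ of \textnormal{(\ref{eq:g})} is diagonal. Denote its eigenvalues in the directions $r,T,z,w$ by $E_\infty,E_0,E_z,E_w$, and that on the plane of $h_j$ by $E_j$. Put $E_1:=\frac12(E_z+E_w)$. Then
\begin{align}
\label{eq:E1} E_z-E_w&=-\frac4P\Big((Qu')'+Nce^{-u}\frac P{F_1}\Big),\\
\label{eq:E2} E_0-E_\infty&=2\Phi\Big(u'^2+\sum_{j=1}^n\Big(\frac{2F_j''}{F_j}+\frac{1-F_j'^2}{F_j^2}\Big)\Big),\\
\label{eq:E3} E_j&=-\frac{2N}{F_j}\Big(\frac{Q'}{NP}F_j'+\frac\Phi N\Big(F_j''+\frac{1-F_j'^2}{F_j}\Big)-F_j+\gamma_j\Big)
\end{align}
for $1\leq j\leq n$, and
\begin{equation}
\label{eq:E4}
\begin{split}
\frac{P'}PE_\infty={}&\frac12(E_0-E_\infty)'+\frac{\Phi'}{2\Phi}(E_0-E_\infty)\\
&+\sum_{j=1}^n\Big(E_j'+\frac{F_j'}{F_j}E_j\Big)+\frac{u'}2(E_z-E_w).
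\end{split}
\end{equation}
\end{prop}

\begin{proof}
Write $g=dt^2+k_t$, so that $\partial_t=2\sqrt\Phi\,\partial_r$.

We first dispose of the mixed terms. All the data on $B$ are locally homogeneous, so we may work at the origin. Let $\zeta$ denote standard complex coordinates on the surface factors. The maps
$$
(z,w,x,y,\zeta)\mapsto(-z,-w,y,-x,-\zeta),\qquad (z,w,x,y,\zeta)\mapsto(z,-w,x,-y,\bar\zeta)
$$
send $\omega$ to $\omega$ and $-\omega$ respectively. By the Poincar\'e lemma they lift to local isometries of every $k_t$ that fix a given point over the origin and send $\theta$ to $\theta$ and $-\theta$. The first fixes $T$ and no nonzero vector of $H$, and the second reverses $T$. Hence $\Ric(\partial_t,\cdot)$ vanishes on $TM$, and $\Ric(T,\cdot)$ vanishes on $H$.

For all positive constants $a,b$, the metric $a\,dz^2+b\,h_2$ has Ricci tensor $-2\ell^2dz^2$. So the metric that $k_t$ induces on $B$ has Ricci eigenvalues $-4N\gamma_1/F_1$ along $z$, zero along $w$, and $-2N\gamma_j/F_j$ on the plane of $h_j$. Now apply O'Neill's formulae~\cite[9.36]{besse} to the circle bundle, whose curvature is $\omega$ and whose fibre metric is $4\Phi\theta^2$. The Ricci tensor of $k_t$ is diagonal. Its eigenvalue along $T$ is $2\Phi\sum F_j^{-2}$, and its horizontal eigenvalues are those of $B$, lowered by $2\Phi F_j^{-2}$ on the plane of $\omega_j$.

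Call these eigenvalues $\lambda_a$, $0\leq a\leq 2n$, and let $e^{\xi_a}$ be the corresponding scale factors. Up to additive constants,
$$
\xi_0=\tfrac12\log\Phi,\qquad \xi_z=\tfrac12(\log F_1+u),\qquad \xi_w=\tfrac12(\log F_1-u),
$$
and $\xi_a=\frac12\log F_j$ on the plane of $h_j$. The Gauss and Riccati equations give
\begin{align*}
E_\infty&=2N-\sum_a\big(\partial_t^2\xi_a+(\partial_t\xi_a)^2\big),\\
E_a&=2N+\lambda_a-\partial_t^2\xi_a-\partial_t\xi_a\sum_b\partial_t\xi_b=2N+\lambda_a-\frac4P(Q\xi_a')'.
\end{align*}
The second line yields (\ref{eq:E1}) and (\ref{eq:E3}). Subtracting the first line from the second, with $a=0$, gives $E_0-E_\infty=\lambda_0+4\Phi\sum_{a\geq1}(\xi_a''+\xi_a'^2)$, which is (\ref{eq:E2}).

Finally, the radial component of the Bianchi identity $\dive\Ein=\frac12d\tr\Ein$ is
$$
E_\infty'+\sum_a\xi_a'(E_\infty-E_a)=\frac12\Big(E_\infty+\sum_aE_a\Big)',
$$
and this rearranges to (\ref{eq:E4}).
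\end{proof}

Write $F_j=r+c_j+f_j$ and $Q'=NP(r+\delta)$. The vanishing of (\ref{eq:E1})--(\ref{eq:E3}) becomes
\begin{gather}
\tag{A} (Qu')'+Nce^{-u}F_2\cdots F_n=0,\\
\tag{B} u'^2+\sum_j\Big(\frac{2f_j''}{F_j}-\frac{2f_j'+f_j'^2}{F_j^2}\Big)=0,\\
\tag{C} \delta+(r+\delta)f_j'-f_j+\frac\Phi N\Big(f_j''-\frac{2f_j'+f_j'^2}{F_j}\Big)=c_j-\gamma_j .
\end{gather}

\begin{prop}
\label{prop:solve}
\textnormal{(i)} There is a smooth family of regular metrics $g_s$ of the form \textnormal{(\ref{eq:g})} for which $E_\infty,E_0,E_1,\dots,E_n$ are $O(r^{-n-2})$ and
$$
E_z-E_w=-4N\OO\,r^{-n-1}+O(r^{-n-2}),\qquad\text{where }\ \OO:=c\,[e^{-u}F_2\cdots F_n].
$$
In particular, $g_s$ is approximately Einstein whenever $\OO=0$.

\textnormal{(ii)} For every $s$ there is an approximately Einstein ACH metric $\hat g_s$, with $J_s$ at infinity, such that $L(\hat g_s)=L(g_s)$.
\end{prop}

\begin{proof}
Let $u$, $f_j$, $\delta$ be series in $r^{-k}$, $k\geq1$, with coefficients $u_k$, $f_{j,k}$, $\delta_k$. At step $k$ we take the coefficients of $r^{n-k}$ in (A), of $r^{-k-3}$ in (B), and of $r^{-k}$ in (C). This gives
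\begin{equation}
\label{eq:rec}
k(n+1-k)\,u_k=*,\qquad 2k(k+2)\sum_jf_{j,k}=*,\qquad \delta_k+\mu_kf_{j,k}=*,
\end{equation}
where $\mu_k:=k(k+3)/N-(k+1)$. Each $*$ depends only on earlier steps and, in the last two equations, on $u_k$.

We have $\mu_k\neq0$. Indeed $k(k+3)=(k+1)(k+2)-2$, so $\mu_k=0$ would force $k+1$ to divide $2$, whence $k=1$ and $N=2$. Thus for $k\leq n$ the equations determine in turn $u_k$, then $\sum f_{j,k}$, then $\delta_k$ (by summing over $j$), and then each $f_{j,k}$. All of these are polynomials in $c$.

For (i), stop after step $n$. Let $Q$ be the polynomial with $Q(0)=0$ whose derivative is the polynomial part of $NP(r+\delta)$, and set $\Phi:=Q/P$. Then $Q'/NP=r+\delta+O(r^{-n-1})$. Equation (B) holds modulo $O(r^{-n-4})$, and (C) holds modulo $O(r^{-n-1})$. A derivative has no $r^{-1}$ term, so the left side of (A) is $N\OO r^{-1}+O(r^{-2})$. The estimates now follow from (\ref{eq:E1})--(\ref{eq:E3}), and then from (\ref{eq:E4}), in which $P'/P\sim n/r$ and $u'=O(r^{-2})$.

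For (ii), carry out steps $n+1$ and $n+2$ as well. We now allow the coefficients to be polynomials in $\log r$, and take for $Q$ an exact primitive of $NP(r+\delta)$. In (\ref{eq:rec}) the number $k$ is replaced by the operator $k-\partial$, where $\partial=d/d\log r$. The first equation is solvable, because a nonzero polynomial in $\partial$ acts surjectively on polynomials in $\log r$. The other two operators have nonzero constant term, so they remain invertible.

By Proposition~\ref{prop:ein}, the resulting metric $\hat g_s$ has eigenvalues $O(r^{-n-3}\log^mr)$ for some $m$, so it is approximately Einstein. The functions $P$ and $\Phi$, and therefore $\phi$, have changed only by factors $1+O(r^{-n-2}\log^mr)$. By (\ref{eq:dv}), the volume of $\{\epsilon_0<\phi<\epsilon\}$ changes by a bounded amount, and so $L$ is unchanged.
\end{proof}

It remains to compute the obstruction. Put $\alpha:=Nc/n$.

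\begin{lem}
\label{lem:obs}
The polynomial $\OO$ is nonzero for every $n\geq2$. If $n=2$, then $\OO=\alpha^3$. If $n=3$, then
\begin{equation}
\label{eq:O3}
\OO=-\frac{\alpha^2}{720}\,(1946\alpha^2-1107\alpha\sigma+9\sigma^2).
\end{equation}
\end{lem}

\begin{proof}
Write $a_j:=f_{j,1}$ and $b_j:=f_{j,2}$, and expand
$$
e^{-u}=1+e_1r^{-1}+e_2r^{-2}+\cdots,\qquad Q=r^N+q_1r^{N-1}+q_2r^{N-2}+\cdots.
$$
Step $1$ reads $nu_1=Nc$ and $6\sum a_j=-u_1^2$, together with $\delta_1-\frac{2n}Na_j=cu_1$ for $j=1$ and $\delta_1-\frac{2n}Na_j=0$ for $j\geq2$. Hence
$$
u_1=-e_1=\alpha,\qquad a_1=\frac{\alpha^2}{3n}-\frac{\alpha^2}2,\qquad a_j=\frac{\alpha^2}{3n}\ \ (j\geq2),\qquad \delta_1=\frac{2\alpha^2}{3N}.
$$

\emph{The case $n=2$.} Here $c=\alpha/2$ and $q_1=\frac43c$. Step $2$ of (A) is $2u_2+q_1\alpha=-2\alpha^2$. So $u_2=-\frac43\alpha^2$ and $e_2=\frac12\alpha^2-u_2=\frac{11}6\alpha^2$. Therefore $\OO=c(e_2+a_2)=\alpha^3$.

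\emph{The case $n=3$.} Here $c=\frac35\alpha$, $a_1=-\frac7{18}\alpha^2$ and $a_2=a_3=\frac19\alpha^2$. From $Q'=5P(r+\delta)$ we get
$$
q_1=\tfrac54(c+\sigma)=\tfrac34\alpha+\tfrac54\sigma,\qquad
q_2=\tfrac53\big(c\sigma+\textstyle\sum a_j+\delta_1\big)=\alpha\sigma-\tfrac1{18}\alpha^2,
$$
and $\Phi=r^2+\frac14(c+\sigma)r+O(1)$. Also
$$
F_2F_3=r^2+\sigma r+2a_2+(b_2+b_3+\sigma a_2)r^{-1}+\cdots.
$$
Steps $2$ and $3$ of (A) are
$$
2(2u_2+q_1\alpha)=3\alpha(\sigma-\alpha),\qquad 3u_3+2q_1u_2+q_2\alpha=3\alpha(e_2-\alpha\sigma+2a_2).
$$
Since $e_2=\frac12\alpha^2-u_2$ and $e_3=-u_3+\alpha u_2-\frac16\alpha^3$, they give
\begin{align*}
u_2&=-\tfrac98\alpha^2+\tfrac18\alpha\sigma,&
u_3&=\tfrac{1049}{432}\alpha^3-\tfrac7{12}\alpha^2\sigma-\tfrac5{48}\alpha\sigma^2,\\
e_2&=\tfrac{13}8\alpha^2-\tfrac18\alpha\sigma,&
e_3&=-\tfrac{1607}{432}\alpha^3+\tfrac{17}{24}\alpha^2\sigma+\tfrac5{48}\alpha\sigma^2.
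\end{align*}
Step $2$ of (B) and (C) is
$$
16\sum b_j=8\sum a_jc_j-4\alpha u_2,\qquad
b_j=\delta_2+\tfrac15a_j(c+\sigma-2c_j)+\begin{cases}ce_2,&j=1,\\0,&j=2,3.\end{cases}
$$
Its solution is $\delta_2=-\frac{707}{2400}\alpha^3+\frac{17}{288}\alpha^2\sigma$ and
$$
b_1=\tfrac{349}{480}\alpha^3-\tfrac3{32}\alpha^2\sigma,\quad
b_2=-\tfrac9{32}\alpha^3+\tfrac{13}{160}\alpha^2\sigma,\quad
b_3=-\tfrac9{32}\alpha^3+\tfrac{53}{1440}\alpha^2\sigma.
$$
Consequently
\begin{align*}
[e^{-u}F_2F_3]&=e_3+\sigma e_2-2a_2\alpha+b_2+b_3+\sigma a_2\\
&=-\tfrac1{432}(1946\alpha^3-1107\alpha^2\sigma+9\alpha\sigma^2),
\end{align*}
which is (\ref{eq:O3}).

\emph{The case $n\geq3$.} We find the coefficient of $c^2$ in $\OO$. When $c=0$ the recursion gives $u=f_j=\delta=0$, so $u$ is divisible by $c$. The terms $u'^2$ and $c_j-\gamma_j$ that drive (B) and (C) are then divisible by $c^2$, and hence so are $f_j$ and $\delta$. It follows that
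$$
F_2\cdots F_n\equiv R:=r^{n-2}(r+\sigma)\pmod{c^2},\qquad Q\equiv Q_0:=r^{n+1}(r+\beta)\pmod c,
$$
where $\beta:=\frac{n+2}{n+1}\sigma$. Let $S:=\int_0^rR=\frac1nr^{n-1}(r+\kappa)$, where $\kappa:=\frac n{n-1}\sigma$. Integrating (A) gives $u'\equiv-NcS/Q_0$ modulo $c^2$ and $O(r^{-n-2})$. So, modulo $c^3$,
$$
\OO\equiv-c\,[uR]=c\,[u'S]\equiv-\frac{Nc^2}{n^2}\Big[\frac{r^{n-3}(r+\kappa)^2}{r+\beta}\Big]
=-\frac{Nc^2}{n^2}(-\beta)^{n-3}(\kappa-\beta)^2.
$$
This is nonzero, as $\beta\neq0$ and $\kappa\neq\beta$. For $n=3$ it agrees with the last term of (\ref{eq:O3}).
\end{proof}

\section{Volume renormalization and proof of the Main Theorem}
\label{sec:vol}

Until the proof of the Main Theorem, $(M,H)$ is an arbitrary compact contact manifold. Say that a tensor on $X$ \emph{has a pole} if its product with some power of $\rho$ is smooth on $\Xb$. For a top-degree form $\eta$ with a pole, let $\res\eta$ be the coefficient of $\log(-\epsilon)$ in $\int_{\epsilon_0<\rho<\epsilon}\eta$. This residue has three properties.
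\begin{itemize}
\item It vanishes if $\eta$ is smooth on $\Xb$.
\item It vanishes if $\eta=d\psi$ and $\psi$ has a pole. By Stokes' theorem, the integral then has a Laurent expansion in $\epsilon$.
\item It does not depend on the smooth defining function, as in~\cite{graham}. A change of defining function replaces $\epsilon$ by $\epsilon b$, with $b$ smooth and positive on $\Xb$, and $\int_\epsilon^{\epsilon b}\rho^jd\rho$ never contains $\log(-\epsilon)$.
\end{itemize}
If $g$ is regular, then $g^{-1}$ and $\rho^{n+2}dv$ are smooth on $\Xb$, and $L(g)=\res dv$.

\begin{prop}
\label{prop:var}
Let $g_s$ be a smooth family of regular ACH metrics such that $\tr\Ein=O(\rho^{n+2})$. Then
$$4N\dot L=\res\big(\langle\Ein,\dot g\rangle\,dv\big).$$
\end{prop}

\begin{proof}
The standard variation formulae~\cite[1.174, 1.186]{besse} are
$$
(\Scal)^{\displaystyle\cdot}=\dive V-\langle\Ric,\dot g\rangle,\qquad (dv)^{\displaystyle\cdot}=\tfrac12(\tr\dot g)\,dv,
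$$
where $V:=\dive\dot g-\nabla\tr\dot g$. Since $\Scal-\tr\Ein$ is constant, they combine to give
$$
(\tr\Ein)^{\displaystyle\cdot}\,dv=d(V\lrcorner\,dv)-\langle\Ein,\dot g\rangle\,dv+4N(dv)^{\displaystyle\cdot}.
$$
The left side is smooth on $\Xb$, and $V\lrcorner\,dv$ has a pole. Now take residues.
\end{proof}

\begin{thm}
\label{thm:path}
On a fixed compact contact manifold, $L$ is constant along every smooth one-parameter family of regular approximately Einstein ACH metrics.
\end{thm}

\begin{proof}
In the frame of Definition~\ref{df:ach}(c), $\dot g$ is bounded and $\Ein$ is bounded by a multiple of $|\rho|^{n+3/2}$. The functions $\tr\Ein$ and $\langle\Ein,\dot g\rangle$ have expansions in integer powers of $\rho$, so both are $O(\rho^{n+2})$. Thus Proposition~\ref{prop:var} applies, and $\langle\Ein,\dot g\rangle\,dv$ is smooth on $\Xb$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
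Consider the family $g_s$ of Proposition~\ref{prop:solve}(i), for which $\tr\Ein=O(r^{-n-2})$. Since $\log r=-\log(-\rho)$, formula (\ref{eq:dv}) gives $\res(f\,dv)=-[fP]$ for functions $f$ of $r$. In particular $L(g_s)=-[P]$. This is a polynomial in $\alpha$, and it vanishes at $\alpha=0$, where $P$ is a polynomial in $r$.

The endomorphism $g^{-1}\dot g$ is diagonal and bounded. Its entries along $z$ and $w$ are $1+O(r^{-1})$ and $-1+O(r^{-1})$. Therefore
$$
\langle\Ein,\dot g\rangle=E_z-E_w+O(r^{-n-2})=-4N\OO\,r^{-n-1}+O(r^{-n-2}),
$$
and Proposition~\ref{prop:var} gives $\dot L=\OO$. As $\dot\alpha=-\alpha$, this says that
\begin{equation}
\label{eq:LO}
\alpha\frac{\partial L}{\partial\alpha}=-\OO .
\end{equation}

By Lemma~\ref{lem:obs}, $L(g_s)$ is thus a nonconstant polynomial in $\alpha$ for every $n\geq2$. For example, $L=-\alpha^3/3$ when $n=2$. The metrics $\hat g_s$ of Proposition~\ref{prop:solve}(ii) now prove part (ii).

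For part (i), take $n=3$. Integrating (\ref{eq:LO}) with the help of (\ref{eq:O3}) gives
\begin{equation}
\label{eq:L3}
L=\frac{\alpha^2}{1440}\,(973\alpha^2-738\alpha\sigma+9\sigma^2).
\end{equation}
The quadratic factor in (\ref{eq:O3}) is positive at $\alpha=0$ and $\alpha=\sigma$, and equals $-58\sigma^2$ at $\alpha=\sigma/2$. So it has roots
$$0<\alpha_-<\sigma/2<\alpha_+<\sigma.$$
Let $g_\pm$ be the corresponding metrics $g_s$. They are regular, and they are approximately Einstein by Proposition~\ref{prop:solve}(i).

By (\ref{eq:LO}), $L$ increases strictly from $0$ on $[0,\alpha_-]$ and decreases strictly on $[\alpha_-,\alpha_+]$. By (\ref{eq:L3}), it is already negative at $\sigma/2$. Hence $L(g_-)>0>L(g_+)$.
\end{proof}

\begin{rem}
Formula (\ref{eq:L3}) can be checked without Proposition~\ref{prop:var}. Write $d_j:=f_{j,3}$. Step $3$ of (B) is
$$
\sum_j\big(30d_j-20b_jc_j+10a_jc_j^2-9a_j^2\big)+4u_2^2+6u_1u_3=0,
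$$
while
$$
[P]=\sum_jd_j+c(b_2+b_3)+\sigma(b_1+b_2)+\sum_{i<j}a_ia_j+c\sigma a_2.
$$
Inserting the values found in Lemma~\ref{lem:obs} gives (\ref{eq:L3}) again for $L=-[P]$.
\end{rem}

\section{Concluding remarks}

\subsection{Where the original argument fails}

The proof in~\cite{seshadri} joins two almost CR structures by a path and fills in each point of the path using~\cite[Theorem~4.4]{seshadri}. The recursion given there has the factor $K^2-(n+1)K-2$, which never vanishes, at order $K$ for every component of the metric along $H$. In (\ref{eq:rec}) this factor is $N\mu_{K-1}$, and it governs only the $J$-invariant components. The anti-invariant component $u$ has the factor $K(n+1-K)$, which vanishes at $K=n+1$. This is Matsumoto's obstruction~\cite{mat1}. By Theorem~\ref{thm:path}, no smooth family of regular approximately Einstein metrics joins $g_-$ to $g_+$, although $J_s$ joins their structures at infinity.

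\subsection{Higher order}

Demanding a better approximation to the Einstein equation does not help either. Suppose that $\OO=0$, so that $u_{n+1}$ is a free constant. By step $n+1$ of (B) and (C), increasing it by $1$ changes $\sum f_{j,n+1}$ by $-\alpha/(n+3)$ and $\delta_{n+1}$ by $(n+4)\alpha/(N(n+3))$. It therefore changes $[P(r+\delta)]$ by $2\alpha/(N(n+3))\neq0$. So we may choose $u_{n+1}$ to make $[P(r+\delta)]=0$, and then $Q$ has no log term.

All later steps of (\ref{eq:rec}) are solvable with constant coefficients. By Borel's lemma and (\ref{eq:E4}), the metrics $g_\pm$ can thus be taken to be regular and Einstein to infinite order, with the same values of $L$.

\subsection{Other dimensions}

For regular metrics we have disproved the invariance only in dimension seven. Our five-dimensional examples have $\OO=\alpha^3\neq0$, so they leave the following unanswered.

\begin{question}
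Does $L$ vanish for every regular approximately Einstein ACH metric over a compact contact $5$-manifold?
\end{question}

\end{document}
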